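\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Lang}{\mathcal{L}}
\renewcommand{\phi}{\varphi}

\title[Context-free subgroups and breadth-first search]{On context-free subgroups, breadth-first search and R. Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F10; Secondary 20F65, 68Q45}
\keywords{Context-free subgroup, Schreier graph, elimination tree, Thompson's group}

\begin{document}

\begin{abstract}
By a theorem of Jaspars, a subgroup of a finitely generated group $G$ is context-free exactly when it is the stabiliser of $0^\omega$ for some action of $G$ by elements of R. Thompson's group $V$. We give a short proof, which starts from a grammar and assumes no structure theory of context-free graphs. Ordering the cosets breadth-first arranges them in a tree in which every generator moves a coset to an ancestor or to a descendant. The homomorphism to $V$ is obtained by writing addresses in this tree backwards.
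\end{abstract}

\maketitle

\section{Introduction}

R. Thompson's group $V$ acts on the Cantor set $\C=\{0,1\}^\omega$ \cite{cfp}, and we write $V_*$ for the stabiliser of $0^\omega$. Our purpose is to give a short, self-contained proof of a theorem of Jaspars \cite[Theorem 1]{jaspars}.

\begin{theorem}\label{thm:main}
A subgroup $G_*$ of a finitely generated group $G$ is context-free if and only if $G_*=\phi^{-1}\,V_*$ for some homomorphism $\phi:G\to V$.
\end{theorem}

We also recover the resulting description of the finitely generated subgroups of $V$. It is due independently to Jaspars \cite[Theorem 3]{jaspars} and to Bodart, D'Angeli, Perego and Rodaro \cite[Theorem A]{bdpr}.

\begin{theorem}\label{thm:embed}
A finitely generated group embeds into $V$ if and only if it has finitely many context-free subgroups whose normal cores have trivial intersection.
\end{theorem}

The difficulty in Theorem \ref{thm:main} lies in the `only if' direction. Both earlier papers build on the theorem of Ceccherini-Silberstein and Woess \cite{csw} that the Schreier graph of $G_*$ has finitely many end-cone types in the sense of Muller and Schupp \cite{ms85}. Jaspars chooses compatible charts on the end-cones, re-encodes each vertex by a sequence of pumping reductions, obtains a homomorphism to a topological full group, and embeds that group into $V$. The paper \cite{bdpr} works with the graph of end-cone types and with topological full groups of edge shifts.

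Our main change is to delete the vertices of the Schreier graph \emph{one at a time}, in breadth-first order, where the usual decomposition deletes a sphere at a time. Each resulting piece is an ordered graph with a least vertex. Isomorphisms between pieces are therefore unique, and there are no charts to choose. The nodes of the tree of pieces are the cosets themselves, and a generator either appends a path to the address of a coset or removes one. Once addresses are reversed, these two moves are prefix maps. No pumping and no intermediate group is needed.

Section \ref{sec:types} shows that there are finitely many types of pieces, Section \ref{sec:tree} builds the tree, and Section \ref{sec:code} writes down $\phi$. The theorem of \cite{csw} is not assumed. A reader who grants it, as the earlier proofs do, may replace the first two propositions of Section \ref{sec:types} by Remark \ref{rem:csw}.

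Several ingredients are borrowed. Those two propositions condense the triangulation argument of \cite{ms83}, together with the labelling of vertices by variables of a grammar used in \cite{csw,rodaro}. The tree is the elimination tree of sparse matrix theory \cite{liu}, and a finite graph of types appears in both \cite{jaspars} and \cite{bdpr}. Coding edges by prefix partitions, so that cosets become cones, follows \cite[Section 3]{jaspars} and \cite{bmn}. The automaton for the `if' direction is essentially that of Lehnert and Schweitzer \cite{ls}. What we believe to be new is the use of the breadth-first elimination tree. We have consulted only the introduction and background section of \cite{bdpr}, so our comparison with it concerns the tools set up there, and Section \ref{sec:code} may overlap with its argument.

\section{Preliminaries}

All group actions are on the right.

\begin{definition}[Cones and the group $V$]
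A \emph{cone} is a set $\alpha\,\C$ with $\alpha\in\{0,1\}^*$. The cones form a basis of clopen sets, and any two are nested or disjoint. A \emph{prefix map} is a map $\alpha\,\eta\mapsto\alpha'\,\eta$ from one cone onto another. The group $V$ consists of the bijections of $\C$ which restrict to a prefix map on each cone of some finite partition of $\C$ into cones.

A \emph{prefix partition} is a finite family of words whose cones partition $\C$. There is one of every size $n\geq1$, for instance $\{0^{n-1}\}\cup\{0^k1:0\leq k<n-1\}$.
\end{definition}

\begin{definition}[Context-free subgroups]
Fix a finite non-empty alphabet $\Sigma$ with an involution $s\mapsto\overline s$, and a surjective monoid homomorphism $\rho:\Sigma^*\to G$ with $\rho(\overline s)=\rho(s)^{-1}$. For $w=s_1\dots s_n$, put $\overline w=\overline{s_n}\dots\overline{s_1}$. The subgroup $G_*$ is \emph{context-free} if the language $\Lang=\rho^{-1}\,G_*$ is context-free. We prove Theorem \ref{thm:main} for every choice of $\rho$.
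\end{definition}

\begin{remark}
We use two textbook facts \cite[Sections 6.3 and 7.1]{hmu}. Firstly, a language is context-free if and only if a non-deterministic pushdown automaton accepts it. Secondly, the non-empty words of a context-free language are generated by a grammar in \emph{Chomsky normal form}: every rule has the shape $A\to A'A''$ or $A\to s$, and every variable $A$ derives a non-empty set of words $\Lang_A\subset\Sigma^*$.
\end{remark}

\begin{definition}[The Schreier graph]
Let $X=G_*\backslash G$, let $o\in X$ be the coset $G_*$, and write $x\cdot w$ for $x\cdot\rho(w)$. The \emph{Schreier graph} $\Gamma$ has vertex set $X$ and an edge labelled $s$ from $x$ to $x\cdot s$, for all $x\in X$ and $s\in\Sigma$. Thus $\Lang$ is the set of labels of loops at $o$. Let $d$ be the graph metric and put $|x|=d(o,x)$. Subsets of $X$ are regarded as induced subgraphs, and isomorphisms are required to preserve labels.
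\end{definition}

\begin{definition}[The breadth-first order]
Order $\Sigma$, and order words first by length and then lexicographically. Let $\nu(x)$ be the least word with $o\cdot\nu(x)=x$, and declare $x<y$ if $\nu(x)<\nu(y)$. Then $\nu(x)$ labels a geodesic, $x<y$ implies $|x|\leq|y|$, and only finitely many vertices lie below a given one.

For $y\neq o$, let $\mu(y)$ be the lexicographically least pair $(p,s)\in X\times\Sigma$ with $p\cdot s=y$. A prefix of a least word is a least word, so $\nu(y)=\nu(p)\,s$. Hence $p<y$, and for $y,z\neq o$,
\begin{equation}\label{eq:bfs}
y<z\iff\mu(y)<\mu(z).
\end{equation}
\end{definition}

\begin{definition}[Branches and types]
The \emph{branch} $\Gamma_x$ is the connected component of $x$ in $\{y\in X:y\geq x\}$. Its \emph{boundary} consists of those $y\in\Gamma_x$ which have a neighbour less than $x$. Equivalently, these are the vertices of $\Gamma_x$ at which some outgoing label is missing, so isomorphisms preserve boundaries. A boundary vertex satisfies $|y|\leq|x|+1$, so the boundary is finite.

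Two vertices $x,x'$ have the same \emph{type} if there is an order-preserving isomorphism $\Gamma_x\to\Gamma_{x'}$. The type $t_0$ of $o$ is shared by no other vertex, since only $\Gamma_o=\Gamma$ has empty boundary.
\end{definition}

\section{Finiteness of types}\label{sec:types}

Until the end of Section \ref{sec:code}, assume that $G_*$ is context-free, and fix a grammar in Chomsky normal form for the non-empty words of $\Lang$. Choose $K\geq1$ such that every $\Lang_A$ contains a word of length at most $K$, and put $R=10K$. Write
$$z\xrightarrow{A}z'\qquad\text{if } z\cdot w=z'\text{ for every }w\in\Lang_A.$$
This relation implies $d(z,z')\leq K$.

\begin{proposition}\label{prop:blocks}
Let $v$ label a path in $\Gamma_x$ from $x$ to a vertex $y$ with $|y|\leq|x|+1$. Then $v=v_1\dots v_k$ with $v_i\in\Lang_{A_i}$, where the vertices $x_i=x\cdot v_1\dots v_i$ satisfy
$$x_{i-1}\xrightarrow{A_i}x_i\qquad\text{and}\qquad d(x,x_i)\leq R.$$
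\end{proposition}

\begin{proof}
If $v$ is empty, take $k=0$. Otherwise, fix a derivation tree for the word $\nu(x)\,v\,\overline{\nu(y)}$, which labels a loop at $o$. Each occurrence of a variable in the tree spans a subpath of this loop, which we call a \emph{block}. Consider a block from $z$ to $z'$ with variable $A$, preceded by the word $u$ and followed by the word $u'$. For every $w\in\Lang_A$ we have $u\,w\,u'\in\Lang$, and so $z\cdot w=o\cdot\overline{u'}=z'$. Thus $z\xrightarrow{A}z'$.

Every letter is a block, and two blocks are nested or share no letter. So the maximal blocks inside $v$ give a factorisation $v=v_1\dots v_k$, and it remains to bound $d(x,x_i)$.

Let $0<i<k$. The smallest block containing the last letter of $v_i$ and the first letter of $v_{i+1}$ splits into two blocks which meet at $x_i$. By maximality it is not contained in $v$. Hence one of its two parts joins $x_i$ to a vertex $z$ on the geodesic from $o$ to $x$ or on that from $o$ to $y$. Now $|z|\geq|x_i|-K\geq|x|-K$, so $z$ is within $K+1$ of the end of its geodesic.

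Therefore each of $x_0,\dots,x_k$ is within $2K+1$ of $x$ or of $y$. Consecutive terms are within $K$ of each other, so $d(x,y)\leq5K+2$, and $d(x,x_i)\leq7K+3\leq R$.
\end{proof}

\begin{proposition}\label{prop:finite}
There are finitely many branches up to isomorphism.
\end{proposition}

\begin{proof}
The \emph{profile} of $x$ records which of the statements
$$x\cdot u<x,\qquad\qquad x\cdot u\xrightarrow{A}x\cdot u'$$
are true, for variables $A$ and words $u,u'$ of length at most $R+1$. There are finitely many profiles. Suppose that $x$ and $x'$ have the same one.

Let $v$ be as in Proposition \ref{prop:blocks}, and let $u_i$ be a shortest word with $x\cdot u_i=x_i$. Then $u_0$ is empty and $x'\cdot u_{i-1}\xrightarrow{A_i}x'\cdot u_i$ for each $i$. Since $v_i\in\Lang_{A_i}$, the word $u=u_k$ satisfies
\begin{equation}\label{eq:transfer}
x\cdot v=x\cdot u\qquad\text{and}\qquad x'\cdot v=x'\cdot u.
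\end{equation}
Here $u$ has length at most $R$, and is empty if $x\cdot v=x$.

We claim that the same words label paths from $x$ in $\Gamma_x$ and from $x'$ in $\Gamma_{x'}$. If not, let $v\,s$ be a shortest counterexample. By symmetry we may assume that $x\cdot v\,s<x$ and $x'\cdot v\,s\geq x'$. Then $x\cdot v$ is a boundary vertex, so \eqref{eq:transfer} applies. It gives $x\cdot u\,s<x$ and $x'\cdot u\,s\geq x'$, although the profiles agree. This proves the claim.

If two such words satisfy $x\cdot v=x\cdot w$, then $v\,\overline w$ labels a loop at $x$ in $\Gamma_x$, and \eqref{eq:transfer} gives $x'\cdot v=x'\cdot w$. The same holds with $x$ and $x'$ exchanged. So $x\cdot v\mapsto x'\cdot v$ is a well-defined isomorphism $\Gamma_x\to\Gamma_{x'}$.
\end{proof}

\begin{remark}\label{rem:csw}
Proposition \ref{prop:finite} also follows from \cite[Corollary 4.10]{csw}. That result says that the components of the subgraphs $\{y:|y|\geq n\}$ fall into finitely many classes, under isomorphisms preserving their finite frontiers $\{y:|y|=n\}$. Every branch arises from such a component by deleting some frontier vertices and passing to a component again.
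\end{remark}

\begin{lemma}\label{lem:types}
There are finitely many types.
\end{lemma}

\begin{proof}
A boundary is finite, and so has finitely many orderings. By Proposition \ref{prop:finite}, it suffices to show that, for $x\neq o$, the order on $\Gamma_x$ is determined by the labelled graph $\Gamma_x$ and the order on its boundary.

A vertex $y\in\Gamma_x$ with $\mu(y)=(p,s)$ lies in the boundary exactly when $p<x$. So the boundary is an initial segment of $\Gamma_x$, by \eqref{eq:bfs}. Let $I\neq\Gamma_x$ be any initial segment containing the boundary, and let $y$ be the next vertex. Then $\mu(y)\in I\times\Sigma$. By \eqref{eq:bfs} again, $\mu(y)$ is the least pair $(p,s)\in I\times\Sigma$ with $p\cdot s\in\Gamma_x-I$. This determines $y$ from the labelled graph and the order on $I$, and induction completes the proof.
\end{proof}

\section{The elimination tree}\label{sec:tree}

\begin{definition}[Children]
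The \emph{children} of $x$ are the least vertices $y_1<\dots<y_n$ of the components of $\Gamma_x-\{x\}$. There are finitely many, since each component contains a neighbour of $x$.
\end{definition}

The component of $y_i$ is connected and has least vertex $y_i$, so it lies in $\Gamma_{y_i}$. Conversely, $\Gamma_{y_i}$ is connected and its vertices exceed $x$, so it lies in that component. Thus, on vertices,
\begin{equation}\label{eq:split}
\Gamma_x=\{x\}\sqcup\Gamma_{y_1}\sqcup\dots\sqcup\Gamma_{y_n}.
\end{equation}
Every $z\in\Gamma_x$ is therefore reached from $x$ by a unique chain of children: pass repeatedly to the child whose branch contains $z$. The process ends because the chain increases and is bounded by $z$. Taking $x=o$ makes $X$ a rooted tree.

An order-preserving isomorphism $\Gamma_x\to\Gamma_{x'}$ sends $x$ to $x'$ and respects \eqref{eq:split} term by term. So the type of a vertex determines how many children it has, and the type of each.

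\begin{definition}[Addresses]
Let $\Lambda$ be the directed graph whose vertices are the types, with an edge $(t,i)$ from $t$ to the type of the $i$th child of a vertex of type $t$. It is finite by Lemma \ref{lem:types}. Every vertex of $\Lambda$ can be reached from $t_0$, and no edge enters $t_0$.

The chain of children from $o$ to $x$ traces a path in $\Lambda$ from $t_0$ to the type of $x$, called the \emph{address} of $x$. Every finite path from $t_0$ is the address of exactly one vertex, and we identify each vertex with its address. Juxtaposition denotes concatenation of paths.
\end{definition}

\begin{lemma}\label{lem:push}
Let $x$ have type $t$, and let $s\in\Sigma$ satisfy $x\cdot s\geq x$. Then there is a path $\pi$ in $\Lambda$, starting at $t$, such that $y\cdot s=y\,\pi$ for every vertex $y$ of type $t$.
\end{lemma}

\begin{proof}
Since $x\cdot s\in\Gamma_x$, a chain of children leads from $x$ to $x\cdot s$. Let $\pi$ be the path it traces in $\Lambda$. The order-preserving isomorphism $\Gamma_x\to\Gamma_y$ carries this chain to one from $y$ to $y\cdot s$ which traces the same path.
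\end{proof}

\section{Reversed addresses}\label{sec:code}

\begin{definition}[Codes]
Choose a prefix partition $\{\beta(t)\}$ indexed by the types, such that $\beta(t_0)$ is a power of $0$. For each $t\neq t_0$, choose also a prefix partition $\{\beta(e)\}$ indexed by the edges \emph{entering} $t$. (If there is just one such edge, its word is empty.) The \emph{code} of a path $\pi=e_1\dots e_n$ in $\Lambda$ ending at $t$, where $n\geq0$, is
$$c(\pi)=\beta(t)\,\beta(e_n)\dots\beta(e_1).$$
\end{definition}

Every $\xi\in\C$ can be decoded. It begins with $\beta(t)$ for a unique type $t$. It continues with $\beta(e)$ for a unique edge $e$ entering $t$, then with the word of a unique edge entering the initial vertex of $e$, and so on. We stop only on reaching $t_0$. This traces out backwards a path $D(\xi)$, which is either an element of $X$ or infinite to the left. By construction,
\begin{equation}\label{eq:decode}
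\xi\in c(\pi)\,\C\iff\pi\text{ is a suffix of }D(\xi).
\end{equation}

\begin{proposition}\label{prop:dense}
The cones $c(x)\,\C$, for $x\in X$, are pairwise disjoint, and their union $\Omega$ is dense in $\C$.
\end{proposition}

\begin{proof}
By \eqref{eq:decode} we have $c(x)\,\C=D^{-1}(x)$, which gives disjointness. Let $\xi\notin\Omega$, and let $\pi_n$ be the suffix of length $n$ of the infinite path $D(\xi)$. The cones $c(\pi_n)\,\C$ are nested and contain $\xi$. Each of them meets $\Omega$, because $\pi_n$ extends backwards to a path from $t_0$. Their intersection misses $\Omega$, because its points decode to an infinite path. So this sequence of cones is not eventually constant. It therefore shrinks to $\xi$, and $\xi$ lies in the closure of $\Omega$.
\end{proof}

We may now let $G$ act on $\Omega$ by
\begin{equation}\label{eq:action}
(c(x)\,\eta)\cdot g=c(x\cdot g)\,\eta\qquad(x\in X,\ \eta\in\C).
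\end{equation}

\begin{lemma}\label{lem:extend}
There is a homomorphism $\phi:G\to V$ which extends the action \eqref{eq:action}.
\end{lemma}

\begin{proof}
For each of the finitely many pairs $(t,s)$ arising in Lemma \ref{lem:push}, take the path $\pi$ given there and form the prefix map
$$h_{t,s}:\beta(t)\,\eta\longmapsto c(\pi)\,\eta.$$
For $y$ of type $t$, it sends $c(y)\,\eta$ to $c(y\,\pi)\,\eta=c(y\cdot s)\,\eta$. By \eqref{eq:decode}, the points $c(y)\,\eta$ are the only points of $\Omega$ in its domain, and the points $c(y\,\pi)\,\eta$ are the only ones in its range. So, wherever they are defined on $\Omega$, the map $h_{t,s}$ agrees with $s$ and its inverse agrees with $\overline s$.

Fix $s\in\Sigma$ and let $x\in X$. If $x\cdot s\geq x$, then $c(x)\,\C$ lies in the domain of some $h_{t,s}$. Otherwise $y=x\cdot s$ satisfies $y\cdot\overline s=x>y$, and $c(x)\,\C$ lies in the domain of some $h_{t,\overline s}^{-1}$. Thus $\Omega$ is covered by the domains of finitely many prefix maps, each agreeing with $s$ on $\Omega$. These domains are closed and $\Omega$ is dense, so they cover $\C$. Discarding redundant ones leaves a partition of $\C$ into cones. The corresponding prefix maps combine to give a continuous extension of $s$ to $\C$.

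By composing these extensions, every $g\in G$ extends to a continuous map $\phi(g):\C\to\C$. The extension is unique by density, so $\phi$ is a group action. In particular each $\phi(\rho(s))$ is a bijection, and hence lies in $V$.
\end{proof}

\begin{proof}[Proof of `only if' in Theorem \ref{thm:main}]
The word $c(o)=\beta(t_0)$ is a power of $0$, so $0^\omega\cdot\phi(g)=c(o\cdot g)\,0^\omega$. By Proposition \ref{prop:dense}, this equals $0^\omega$ exactly when $o\cdot g=o$, that is, when $g\in G_*$.
\end{proof}

\section{The `if' direction}\label{sec:if}

Here we use the idea of \cite{ls}: a pushdown automaton can follow the orbit of a point by keeping a long enough prefix of it on the stack.

\begin{proof}[Proof of `if' in Theorem \ref{thm:main}]
Let $G_*=\phi^{-1}\,V_*$. Choose $m$ such that each $\phi(\rho(s))$ restricts to a prefix map $\alpha\,\eta\mapsto\alpha_s\,\eta$ on $\alpha\,\C$, for every word $\alpha$ of length $m$.

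Consider the following pushdown automaton, whose stack holds a binary word, read from the top, above a bottom marker. It begins by pushing any number of zeros. On reading $s$, it pops a word $\alpha$ of length $m$ and pushes $\alpha_s$; the run fails if fewer than $m$ letters are available. At the end of the input it empties the stack, and accepts if it finds only zeros.

If the stack holds $\zeta$ after $w$ has been read, then $\zeta\,0^\omega=0^\omega\cdot\phi(\rho(w))$, by induction on the length $n$ of $w$. A run which starts with $mn$ zeros does not fail. So $w$ is accepted exactly when $\phi(\rho(w))\in V_*$, that is, when $w\in\Lang$.
\end{proof}

\section{Applications}

The formula \eqref{eq:action} contains two refinements of Theorem \ref{thm:main} proved in \cite{jaspars}. Firstly, $G_*$ fixes the cone $c(o)\,\C$ pointwise, and every other element of $G$ moves this cone off itself. So $\phi$ is demonstrative, in the sense which \cite{jaspars} adapts from Bennett and Bleak \cite{bb}. Secondly, since $\Omega$ is dense, the kernel of $\phi$ is the kernel of the action on $X$, which is the normal core of $G_*$.

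\begin{proof}[Proof of Theorem \ref{thm:embed}]
Suppose that $G$ has $n$ context-free subgroups whose cores have trivial intersection. The corresponding homomorphisms embed $G$ into $V^n$. In turn $V^n$ embeds into $V$, with the factors acting on the $n$ cones of a prefix partition.

Conversely, let $G\leq V$ be finitely generated. (This direction can also be deduced from \cite[Proposition 4.17]{dmpr}.) Choose $m$ as in Section \ref{sec:if}. The points $\alpha\,0^\omega$ form a single dense $V$-orbit, so their stabilisers in $G$ are context-free, by Theorem \ref{thm:main} applied to conjugates of the inclusion. Let $N$ be the intersection of the cores of these stabilisers, over the words $\alpha$ of length at most $m+1$. It suffices to show that $N$ fixes every point $\alpha\,0^\omega$.

As $N$ is normal, we may move this point within its $G$-orbit so that $\alpha$ is as short as possible. If $\alpha$ has length at most $m+1$, we are done. Otherwise write $\alpha=\alpha'\,\alpha''$, with $\alpha'$ of length $m$. We claim that every $g\in G$ restricts on $\alpha'\,\C$ to a prefix map $\alpha'\,\eta\mapsto\gamma\,\eta$. If this holds for $g$, then $\gamma\,\alpha''\,0^\omega$ lies in the orbit, so $\gamma$ has length at least $m$ by minimality. Hence it holds for each $g\,\rho(s)$, and the claim follows by induction. Finally, an element $g\in N$ fixes $\alpha'\,1\,0^\omega$. This forces $\gamma=\alpha'$, and so $g$ fixes $\alpha\,0^\omega$.
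\end{proof}

\end{document}
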